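\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hP}{\hat{\mathcal{P}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\half}{\frac{1}{2}}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{COROLLARY}[THEOREM]{Corollary}

\begin{document}

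\begin{center}
\Large\textbf{Bound states and action-angle duality for the hyperbolic
$BC_n$ Sutherland model in the full range of couplings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
We prove that the hyperbolic $BC_n$ Sutherland model is in action-angle duality with the rational $BC_n$ Ruijsenaars--Schneider--van Diejen model for \emph{all real couplings at which the Sutherland flow is complete}. This was known for non-negative couplings. When the external field has an attractive well, the phase space of the dual model must be enlarged, because the squares of its particle positions can become negative. We describe the enlarged space by finitely many explicit Darboux charts. As applications, we give a sharp criterion for the existence of bounded Sutherland orbits, show that they fill a symplectic ball, and find the large-time asymptotics of every orbit.
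\end{abstract}

\section{Introduction}
\label{S1}

Two integrable particle systems are in action-angle duality if a global symplectomorphism turns the positions of each into action variables of the other. Ruijsenaars discovered this relation for the Calogero--Moser--Sutherland and Ruijsenaars--Schneider systems of type $A$ \cite{R1,R2,R3}. In type $BC$ the particles also feel an external field. If this field is attractive, escaping and trapped particles coexist, and the topology of the Liouville fibres varies over the phase space. The purpose of this paper is to establish the $BC_n$ duality without assuming that the field is repulsive.

Let
\be
\mfc_n=\{q\in\bR^n \mid q_1>\dots>q_n>0\}.
\ee
The hyperbolic $BC_n$ Sutherland model \cite{OP,IM} lives on $\cP^S=\mfc_n\times\bR^n$, with $\omega^S=\sum_c\dd q_c\wedge\dd p_c$ and
\be
\begin{split}
H^S={}&\half\sum_c p_c^2+\sum_{c<d}\left(\frac{\gamma}{\sinh^2(q_c-q_d)}+\frac{\gamma}{\sinh^2(q_c+q_d)}\right)\\
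&+\sum_c\left(\frac{\gamma_1}{\sinh^2 q_c}+\frac{\gamma_2}{\sinh^2 2q_c}\right).
\end{split}
\label{HS}
\ee
The rational $BC_n$ Ruijsenaars--Schneider--van Diejen (RSvD) model \cite{vD} lives on a second copy $\cP^R=\mfc_n\times\bR^n$, with $\omega^R=\sum_c\dd\theta_c\wedge\dd\lambda_c$ and
\be
\begin{split}
H^R={}&\sum_c\cosh(2\theta_c)\Bigg[\Big(1+\frac{\nu^2}{\lambda_c^2}\Big)\Big(1+\frac{\kappa^2}{\lambda_c^2}\Big)
\prod_{d\ne c}\prod_{\pm}\Big(1+\frac{4\mu^2}{(\lambda_c\pm\lambda_d)^2}\Big)\Bigg]^{\half}\\
&+\frac{\nu\kappa}{4\mu^2}\Bigg[\prod_c\Big(1+\frac{4\mu^2}{\lambda_c^2}\Big)-1\Bigg].
\end{split}
\label{HR}
\ee
The two sets of parameters are linked by
\be
\gamma=\mu^2,\qquad \gamma_1=\half\nu\kappa,\qquad \gamma_2=\half(\nu-\kappa)^2 .
\label{couplings}
\ee

Pusztai \cite{P12} proved the duality of these models for $\gamma>0$, $\gamma_1,\gamma_2\ge0$ and $\gamma_1+\gamma_2>0$, building on the reduction of $T^*U(n,n)$ in \cite{FP} and on the $C_n$ case \cite{P11}. In \cite{P13} he derived their scattering theory in the same range. The Sutherland Lax matrix and solution algorithm of \cite{P12} also apply when $\nu\kappa<0$. For that case Pusztai conjectured that some particles may oscillate, and he left the spectrum of the Lax matrix and the dual model as open problems. Later work has dealt with neighbouring systems. Feh\'er and G\"orbe \cite{FG} found the global dual of the trigonometric $BC_n$ Sutherland model, in which all orbits are bounded, and Feh\'er and Marshall \cite{FM} treated a Poisson--Lie deformation of that pair. Pusztai \cite{P18} proved the self-duality of a two-parameter hyperbolic van Diejen system. Chalykh and Ryan \cite{CR} obtained the duality of the complexified five-parameter system for generic parameters. To our knowledge, the real model (\ref{HS}) has no global action-angle description outside the range of \cite{P12}.

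We assume only that
\be
\gamma>0,\qquad 4\gamma_1+\gamma_2>0 .
\label{range}
\ee
This range cannot be enlarged, since it is exactly where the flow of $H^S$ is complete (Lemma \ref{L1}). It contains two new regimes.
\begin{itemize}
\item If $\gamma_2<0$, then $\nu$ and $\kappa$ are non-real and complex conjugate. We show that the dual phase space is still $\cP^R$.
\item If $\gamma_1<0$, the external field has a well. We show that the flow of $H^R$ on $\cP^R$ is incomplete, and that the true dual phase space $\hP$ is larger. Apart from threshold hypersurfaces, it is the disjoint union of the products
\be
(\mfc_{n-k}\times\bR^{n-k})\times\bB_k,\qquad
\bB_k=\{\zeta\in\bC^k\mid |\zeta|^2<|\kappa|-2|\mu|(k-1)\},
\label{sectors}
\ee
where $\nu>-\kappa>0$ and $k$ is the number of trapped particles.
\end{itemize}
Our main result, Theorem \ref{T7}, gives an analytic symplectomorphism $\cP^S\to\hP$ on the whole phase space, thresholds and degenerate tori included.

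In place of the $U(n,n)$ reduction, which yields only $\gamma_2\ge0$, we use a Hermitian $n\times n$ Lax matrix built from the rational Calogero--Moser matrices. It depends on $\nu$ and $\kappa$ only through their sum and product, so all regimes can be treated together. The main new tool is a determinant identity (Lemma \ref{L2}), from which both the spectrum and the norming constants follow. Several ideas are borrowed. The use of low-rank commutation relations to obtain a dual Lax matrix of Cauchy type is due to Ruijsenaars \cite{R1}. The oscillator coordinates at the degenerate tori follow \cite{R3,FA,FG}. The variables $\sinh^2q_c$ are a standard way of relating type $BC$ to type $A$ in the quantum theory; see for instance \cite{SV}.

Section \ref{S2} fixes the parameters and recalls the one external result that we need. Section \ref{S3} contains the spectral analysis of the Sutherland Lax matrix. In Section \ref{S4} we construct $\hP$ and prove the duality. Section \ref{S5} applies it to bound states and scattering, and Section \ref{S6} closes with some comments.

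\section{Preliminaries}
\label{S2}

Throughout, `analytic' means real-analytic, and a scalar added to a matrix stands for a multiple of the identity. For $n=1$ the coupling $\gamma$ plays no role and may be given any positive value.

\begin{LEMMA}
\label{L1}
For $n\ge2$, the flow of $H^S$ on $\cP^S$ is complete if and only if (\ref{range}) holds. Under (\ref{range}), the sets $\{H^S\le C,\ q_1\le C\}$ are compact.
\end{LEMMA}

\begin{proof}
The external potential equals $(4\gamma_1+\gamma_2)/\sinh^22q_c+\gamma_1/\cosh^2q_c$, and its second term is bounded. Under (\ref{range}), an upper bound on $H^S$ therefore bounds $p$ and keeps $q$ away from the boundary of $\mfc_n$. This gives compactness and completeness.

If (\ref{range}) fails, let $y=q_1-q_2$ when $\gamma\le0$, and $y=q_n$ otherwise. Near a generic point of the face $y=0$, the potential is a non-positive multiple of $y^{-2}$ plus a smooth function. There $\ddot y$ is bounded above and the acceleration along the face is bounded. An orbit that starts close enough to this point with $\dot y=-1$ reaches the face in finite time.
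\end{proof}

From now on (\ref{range}) is in force. Put
\be
g=2\mu=2\sqrt\gamma>0,\qquad \sigma=\sqrt{8\gamma_1+2\gamma_2}>0,
\ee
and define $\nu,\kappa\in\bC$ by $\nu+\kappa=\sigma$ and $\nu\kappa=2\gamma_1$, with $\nu\ge\kappa$ if they are real. Then (\ref{couplings}) holds. We also set
\be
P(u)=(u+\nu)(u+\kappa),\qquad
r=\begin{cases}-\kappa&\text{if }\nu\kappa<0,\\ 0&\text{if }\nu\kappa\ge0.\end{cases}
\ee
The polynomial $P$ has real coefficients. If $r>0$, then $P(r)=0$ and $\nu=r+\sigma>r$.

To a point of $\cP^S$ we attach the matrices $S=\diag(s_1,\dots,s_n)$ with $s_c=\sinh^2q_c$, $T=1+S$, and
\be
Y_{cd}=\frac{-\ri g}{s_c-s_d}\quad(c\ne d),\qquad
Y_{cc}=\frac{p_c}{\sinh q_c\cosh q_c}+\frac{\ri\sigma}{2s_c(1+s_c)} .
\label{Y}
\ee
With the column vector $e=(1,\dots,1)^\top$, they satisfy
\be
[S,Y]=[S,Y^*]=\ri g(1-ee^*),\qquad Y-Y^*=\ri\sigma(ST)^{-1}.
\label{CM}
\ee

We shall use the Hamiltonian reduction of Kazhdan, Kostant and Sternberg \cite{KKS}, in its holomorphic form \cite{Et}. Equip the space of all pairs $(S,Y)$ of complex $n\times n$ matrices with the form $\tr(\dd S\wedge\dd Y)$. A holomorphic function $h$ with $\dd h=\tr(h_S\,\dd S+h_Y\,\dd Y)$ generates the vector field $\dot S=h_Y$, $\dot Y=-h_S$. If $h$ is invariant under simultaneous conjugation, this field preserves $[S,Y]$. Consider the pairs in which $S$ is diagonal with distinct entries $s_c$ and the off-diagonal part of $Y$ is as in (\ref{Y}). On these pairs, the bracket of two invariant functions is the bracket of their restrictions in the canonical coordinates $s_c,Y_{cc}$. Since $\{s_c,Y_{dd}\}=2\delta_{cd}$ and $\{s_c,s_d\}=\{Y_{cc},Y_{dd}\}=0$ on $\cP^S$, two invariant functions $f,h$ obey
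\be
\{f,h\}=2\dot f\quad\text{on }\cP^S,
\label{KKS}
\ee
where the dot is the derivative along the vector field of $h$.

\section{The hyperbolic $BC_n$ Sutherland model}
\label{S3}

\subsection{The Lax matrix and its spectrum}

Define a Hermitian matrix and two vectors by
\be
L=S^{\half}Y^*TYS^{\half}+\nu\kappa T^{-1},\qquad v=S^{\half}e,\qquad w=S^{\half}Y^*Te .
\label{L}
\ee
The functions $\sinh^2(q_c\pm q_d)$ have sum $2s_c(1+s_d)+2s_d(1+s_c)$ and product $(s_c-s_d)^2$. From this one finds
\be
H^S=\half\tr L,\qquad \sum_c\cosh2q_c=n+2v^*v .
\label{traces}
\ee
For real $\nu$ and $\kappa$, the eigenvalues of $L+\kappa^2$ are the squares of the singular values considered in \cite[Section 3.1]{P12}. The next lemma compares $L$ with the matrix pencil
\be
K(u)=YSTY^*+\nu\kappa T^{-1}+u(u+g)-ug\,ee^*\qquad(u\in\bC),
\ee
which has the reflection property
\be
K(-u-g)=K(u)+g(2u+g)\,ee^* .
\label{reflect}
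\ee

\begin{LEMMA}
\label{L2}
The matrices $K(u)$ and $L+u^2$ have the same determinant $\Delta(u)$. They have the same nullity if $P(u)\ne0$, and the same inertia if $u$ is real. Moreover,
\be
(w^*-\ri uv^*)(L+u^2)^{-1}(w+\ri uv)=\tr T-P(u)\,\frac{\Delta(u+g)-\Delta(u)}{g(2u+g)\,\Delta(u)} .
\label{key}
\ee
\end{LEMMA}

\begin{proof}
Let $A=T^{\half}(Y-\ri uT^{-1})(ST)^{\half}$ and $B=(ST)^{\half}(Y^*+\ri uT^{-1})T^{\half}$. We expand the products, using the formula for $Y-Y^*$ in $BA$ and the identity
\be
YS-SY^*=-\ri g(1-ee^*)+\ri\sigma T^{-1}
\label{YS}
\ee
in $AB$. The result is
\be
T^{\half}(L+u^2)T^{\half}=BA+P(u),\qquad T^{\half}K(u)T^{\half}=AB+P(u).
\label{BA}
\ee
The claims on determinant and nullity follow. For real $u$ we have $B=A^*$, so $AB$ and $BA$ are unitarily equivalent, which gives the claim on inertia.

Next, $w+\ri uv=T^{-\half}BT^{\half}e$ and $w^*-\ri uv^*=e^*T^{\half}AT^{-\half}$. Since
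\[
A(BA+P)^{-1}B=1-P\,(AB+P)^{-1},
\]
the left side of (\ref{key}) equals $\tr T-P(u)\,e^*K(u)^{-1}e$. Finally, $\Delta$ is even, so the determinant of (\ref{reflect}) reads
\[
\Delta(u+g)=\Delta(u)\big(1+g(2u+g)\,e^*K(u)^{-1}e\big).\qedhere
\]
\end{proof}

We now describe the set that will turn out to be the range of the spectrum. Define a continuous function $\ell$ by
\be
\ell(y)=\begin{cases}y&(y\ge0),\\ 0&(-g^2\le y\le0),\\ -(\sqrt{-y}-g)^2&(y\le-g^2).\end{cases}
\ee
With the convention $x_{n+1}=-(r+g)^2$, let
\be
\cX=\{x\in\bR^n\mid \text{for each $c$, either } x_c>\ell(x_{c+1})\text{ or }x_c=\ell(x_{c+1})<0\}.
\label{X}
\ee
The components of any $x\in\cX$ are strictly decreasing. For $x_c\le0$ we write
\be
a_c=\sqrt{-x_c},\qquad \Gamma_c=a_{c+1}-a_c-g .
\ee
Thus $a_{n+1}=r+g$, and (\ref{X}) requires $\Gamma_c\ge0$ if $x_c<0$ and $\Gamma_c>0$ if $x_c=0$. We call the set $\{x_c<0,\ \Gamma_c=0\}$ the \emph{$c$-th wall}. The complement $\cX^\circ$ of the walls in $\cX$ is connected, since the functions $x_c-\ell(x_{c+1})$ map it homeomorphically onto $(0,\infty)^n$. If $r=0$, then $\cX=\cX^\circ=\mfc_n$.

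For $x$ with distinct components, define the polynomial $z_c(u)$ and the real analytic functions $\alpha_c(x)$, $\beta_c(x)$ by
\be
z_c(u)=-P(u)\prod_{d\ne c}\frac{(u+g)^2+x_d}{x_d-x_c}\equiv\alpha_c-2\beta_cu\pmod{u^2+x_c}.
\label{z}
\ee
Reducing $z_c(u)z_c(-u)$ modulo $u^2+x_c$ gives
\be
W_c:=\alpha_c^2+4x_c\beta_c^2=(x_c+\nu^2)(x_c+\kappa^2)\prod_{d\ne c}\frac{D(x_c,x_d)}{(x_c-x_d)^2},
\label{W}
\ee
where
\be
D(y,y')=(y-y'+g^2)^2+4g^2y'=D(y',y).
\ee
We have $D(y,y')>0$ if either argument is positive, and
\[
D(-a^2,-b^2)=\big((a-b)^2-g^2\big)\big((a+b)^2-g^2\big).
\]
Hence, for $x\in\cX$ and $c<d$, the number $D(x_c,x_d)$ is positive unless $d=c+1$ and $x$ is on the $c$-th wall. It follows that $W_c$ vanishes on the walls $c-1$ and $c$ and is positive elsewhere on $\cX$. We also note that
\be
\alpha_c=-\nu\kappa\prod_{d\ne c}\Big(1+\frac{g^2}{x_d}\Big)>0\qquad\text{if $x\in\cX$ and $x_c=0$}.
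\label{alpha0}
\ee

Let $x_1\ge\dots\ge x_n$ be the eigenvalues of $L$. Choose orthonormal eigenvectors $\phi_c$, and put $v_c=\phi_c^*v$ and $w_c=\phi_c^*w$.

\begin{LEMMA}
\label{L3}
At every point of $\cP^S$ we have $x\in\cX$; in particular, the spectrum of $L$ is simple. Moreover,
\be
|w_c|^2-x_c|v_c|^2=\alpha_c(x),\qquad \im(v_c\bar w_c)=\beta_c(x).
\label{norming}
\ee
\end{LEMMA}

\begin{proof}
Let $\lambda^2$ be a positive eigenvalue, with $\lambda>0$. Then $P(\ri\lambda)\ne0$, because its imaginary part is $\sigma\lambda$. If $K(\ri\lambda)\psi=0$, then
\[
0=\im\big(\psi^*K(\ri\lambda)\psi\big)=\lambda g\big(|\psi|^2-|e^*\psi|^2\big).
\]
So $e^*$ is injective on the kernel, and $\lambda^2$ is simple by Lemma \ref{L2}.

The matrix $Y$ is invertible, since its imaginary part is positive definite. Hence $L>0$ if $\nu\kappa\ge0$. If $\nu\kappa<0$, then (\ref{BA}) at $u=r$ gives $L+r^2\ge0$. Now suppose that $x_c=-a^2$ with $a\ge0$ and $c<n$. Then $L+a^2$, and hence $K(a)$, has at least $n-c+1$ non-positive eigenvalues. By (\ref{reflect}), $K(-a-g)$ has at least $n-c$ of them, and so does $L+(a+g)^2$. Therefore $x_{c+1}\le-(a+g)^2$. This proves that the spectrum is simple. It also proves that $x\in\cX$, unless $x_c=0$ and $x_{c+1}=-g^2$ for some $c<n$.

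To prove (\ref{norming}), write $\Delta(u)=(u^2+x_c)\Delta_c(u)$. Then
\[
\frac{\Delta(u+g)-\Delta(u)}{g(2u+g)}=\Delta_c(u+g)+(u^2+x_c)\,\frac{\Delta_c(u+g)-\Delta_c(u)}{g(2u+g)},
\]
and the last quotient is a polynomial because $\Delta_c$ is even. Multiplying (\ref{key}) by $\Delta(u)$ and reducing modulo $u^2+x_c$, we obtain
\be
(\bar w_c-\ri u\bar v_c)(w_c+\ri uv_c)\equiv z_c(u)\pmod{u^2+x_c}.
\label{cong}
\ee
This is (\ref{norming}).

Finally, suppose that $x_c=0$ and $x_{c+1}=-g^2$. Then $\nu\kappa<0$, and $z_c$ has a simple zero at $u=0$. So $\alpha_c=0$ and $\beta_c\ne0$. By (\ref{norming}), the first fact gives $w_c=0$, which contradicts the second.
\end{proof}

By simplicity of the spectrum, the $\phi_c$ can be chosen analytically near any point. The functions $x_c$, $|v_c|^2$ and
\be
\chi_c=|w_c|^2+x_c|v_c|^2,\qquad \eta_c=\re(v_c\bar w_c)
\ee
are analytic on all of $\cP^S$. From (\ref{norming}) we get
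\be
\chi_c^2-4x_c\eta_c^2=W_c,
\label{conic}
\ee
\be
2|w_c|^2=\chi_c+\alpha_c,\qquad 2x_c|v_c|^2=\chi_c-\alpha_c,\qquad v_c\bar w_c=\eta_c+\ri\beta_c .
\label{gram}
\ee
By (\ref{gram}) and (\ref{alpha0}), the data $(x,\chi_c,\eta_c)$ determine the pair $(v_c,w_c)$ up to a common phase.

\subsection{The position matrix in the spectral basis}

Let $\cA_{cd}=\phi_c^*S\phi_d$. The matrix $\cA$ has the eigenvalues $\sinh^2q_c$, and it will be the Lax matrix of the dual model.

\begin{LEMMA}
\label{L4}
For all $c$ and $d$,
\be
\begin{split}
D(x_c,x_d)\,\cA_{cd}={}&2g^2w_c\bar w_d+g^2(x_c+x_d+g^2)v_c\bar v_d+\ri g(x_c-x_d+g^2)w_c\bar v_d\\
&+\ri g(x_c-x_d-g^2)v_c\bar w_d+g^2(2\nu\kappa-2x_c-g\sigma)\delta_{cd}.
\end{split}
\label{A}
\ee
\end{LEMMA}

\begin{proof}
Put $N=S^{\half}TYS^{\half}$ and $L^\sharp=S^{\half}Y^*T^2YS^{\half}$. By (\ref{CM}),
\[
TY-Y^*T=\ri g(1-ee^*)+\ri\sigma S^{-1},\qquad TY^*-Y^*T=\ri g(1-ee^*).
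\]
These two identities and (\ref{YS}) give, respectively,
\begin{align*}
N-N^*&=\ri g(S-vv^*)+\ri\sigma,\\
TL&=L^\sharp+\ri g(N-vw^*)+\nu\kappa,\\
LN-N^*L&=\ri g(ww^*-L^\sharp)+\ri\sigma L .
\end{align*}
The anti-Hermitian part of the middle relation is
\be
[L,S]=\ri g\,(vw^*+wv^*-N-N^*).
\label{LS}
\ee
Eliminating $N^*$ and $L^\sharp$, we arrive at
\begin{align*}
[L,S]+g^2S+2\ri gN&=g^2vv^*+\ri g(vw^*+wv^*)-g\sigma,\\
[L,N]+g^2N+2\ri gSL&=\ri g\,vv^*L+g^2vw^*+\ri g\,ww^*+\ri g(\nu\kappa-L).
\end{align*}
Take the $(c,d)$ entries in the basis $(\phi_c)$. Multiplying the first equation by $x_c-x_d+g^2$ and subtracting $2\ri g$ times the second gives (\ref{A}).
\end{proof}

Apart from its last term, the right side of (\ref{A}) is a sesquilinear form in $(v_c,w_c)$ and $(v_d,w_d)$. If $u^2=-x_c$ and $u'^2=-x_d$, its value on the vectors $(1,\ri u)$ and $(1,\ri u')$ is
\be
g(g-u-\bar u')\big(g^2-(u-\bar u')^2\big)=D(x_c,x_d)\,\frac{g}{g+u+\bar u'} .
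\label{kernel}
\ee
Put $F_c(u)=w_c+\ri uv_c$. For $x_c\ne0$, the pair $(v_c,w_c)$ is the sum of the vectors $\frac{F_c(u)}{2\ri u}(1,\ri u)$ over the two roots of $u^2=-x_c$. Hence, if $x_cx_dD(x_c,x_d)\ne0$,
\be
\cA_{cd}=\sum_{u^2=-x_c}\ \sum_{u'^2=-x_d}\frac{g}{g+u+\bar u'}\,\frac{F_c(u)\overline{F_d(u')}}{4u\bar u'}
+\frac{2\nu\kappa-2x_c-g\sigma}{g^2+4x_c}\,\delta_{cd}.
\label{cauchy}
\ee

Along the line $p_c(t)=p_c-2t\sinh2q_c$, with $q$ fixed, $Y$ changes to $Y-4t$. The Lax matrix becomes
\be
L(t)=L-4t(N+N^*)+16t^2ST .
\label{line}
\ee
So every $x_c$ tends to $+\infty$ as $|t|\to\infty$. By the diagonal part of (\ref{LS}), $\dot x_c=-8\eta_c$ along the line. Consequently none of the analytic functions $x_c$, $\eta_c$, $W_c$ vanishes identically on the connected manifold $\cP^S$. In particular, the set $\{x\in\cX^\circ\}$ is open and dense in $\cP^S$.

\subsection{Poisson brackets of the spectral data}

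\begin{LEMMA}
\label{L5}
On $\cP^S$ we have $\{x_c,x_d\}=0$ and $\{|v_c|^2,x_d\}=4\eta_c\delta_{cd}$.
\end{LEMMA}

\begin{proof}
For any pair $(S,Y)$ with $T=1+S$ invertible, put
\[
G=SYTY,\qquad \tL=G-\ri\sigma Y+\nu\kappa T^{-1}.
\]
On $\cP^S$ we have $SYT-\ri\sigma=SY^*T$, and hence $\tL=S^{\half}LS^{-\half}$. The function $h=\tr\tL^{j+1}/(j+1)$ generates the vector field
\[
\dot S=TY\Phi S+\Phi(SYT-\ri\sigma),\qquad
\dot Y=-YTY\Phi-Y\Phi SY+\nu\kappa T^{-1}\Phi T^{-1},
\]
where $\Phi=\tL^j$. Substitute this into
\[
\dot{\tL}=\dot SYTY+SY\dot SY-\nu\kappa T^{-1}\dot ST^{-1}+S\dot YTY+(SYT-\ri\sigma)\dot Y,
\]
treating $\Phi$ for the moment as an arbitrary matrix. The terms with $\sigma\nu\kappa$ cancel. The coefficients of $1$, $-\ri\sigma$ and $\nu\kappa$ are
\begin{gather*}
TY\Phi G+\Phi GTY-G\Phi TY-GTY\Phi,\\
\Phi YTY+SY\Phi Y-YTY\Phi-Y\Phi SY,\\
SY\Phi T^{-1}-Y\Phi ST^{-1}+ST^{-1}\Phi Y-T^{-1}\Phi SY .
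\end{gather*}
Since $T-S=1$, these equal $[TY\Phi,X]+[\Phi,X]TY$ for $X=G$, $Y$ and $T^{-1}$, respectively. As $\Phi$ commutes with $\tL$, we conclude that $\dot{\tL}=[TY\Phi,\tL]$. By (\ref{KKS}), the traces of the powers of $L$ are in involution, and so are the $x_c$.

Next, let $\Pi=1+\ri g^{-1}[S,Y]$. This matrix is conserved, and it equals $ee^*$ on $\cP^S$. The invariant function $f=\tr(\Pi\tL^lS)$ restricts to $v^*L^lv=\sum_cx_c^l|v_c|^2$. On $\cP^S$ its derivative is
\[
\dot f=e^*TY\tL^{j+l}Se+e^*\tL^{j+l}SY^*Te=w^*L^{j+l}v+v^*L^{j+l}w .
\]
Thus (\ref{KKS}) gives
\[
\sum_{c,d}x_c^lx_d^j\,\{|v_c|^2,x_d\}=4\sum_cx_c^{j+l}\eta_c\qquad(j,l\ge0).
\]
The $x_c$ are distinct, so the second claim follows by inverting Vandermonde matrices.
\end{proof}

\section{The rational $BC_n$ RSvD model}
\label{S4}

\subsection{The completed phase space}

For $0\le m\le n$, consider $\bR^{2m}\times\bC^{n-m}$ with coordinates $(x_c,\tau_c)_{c\le m}$ and $(\zeta_c)_{c>m}$, and with the symplectic form
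\be
\hat\omega=\half\sum_{c\le m}\dd\tau_c\wedge\dd x_c+\frac{\ri}{2}\sum_{c>m}\dd\zeta_c\wedge\dd\bar\zeta_c .
\label{omegahat}
\ee
For $m<c\le n+1$ put
\be
a_c=r-(n-c)g-\sum_{d=c}^n|\zeta_d|^2,\qquad x_c=-a_c^2,
\label{azeta}
\ee
so that $\Gamma_c=|\zeta_c|^2$. Let $U_m$ be the open set, possibly empty, defined by
\be
a_{m+1}>0,\qquad x_c>\ell(x_{c+1})\ \ (c\le m),\qquad x_{m-1}>0,\qquad 4x_m\tau_m^2>-\pi^2 .
\ee
Conditions that involve an index less than $1$ are omitted. On the part of $U_m$ where $x_m<0$, the angle $\vartheta=2a_m\tau_m$ lies in $(-\pi,\pi)$, and $\Gamma_m>0$. We glue this part to $U_{m-1}$ by keeping $(x_c,\tau_c)_{c<m}$ and setting
\be
\zeta_m'=\sqrt{\Gamma_m}\,e^{-\ri\vartheta},\qquad \zeta_c'=e^{-\ri\vartheta}\zeta_c\quad(c>m).
\label{glue}
\ee
This is an analytic diffeomorphism onto the open subset $\{x_{m-1}>0,\ \zeta_m'\notin(-\infty,0]\}$ of $U_{m-1}$, and it preserves $x$. It is symplectic, because
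\[
\dd\tau_m\wedge\dd x_m=\dd a_m\wedge\dd\vartheta=-\sum_{c\ge m}\dd\Gamma_c\wedge\dd\vartheta .
\]
There are no triple overlaps, since the points of $U_m$ that come from $U_{m+1}$ have $x_m>0$.

Let $(\hP,\hat\omega)$ be the result of the gluing. The map $x\colon\hP\to\cX$ is continuous and onto. If $x_m\ge0>x_{m+1}$, the entire fibre over $x$ lies in $U_m$. Hence $\hP$ is Hausdorff, and it is an analytic symplectic manifold.

On the \emph{sector} $x_m>0>x_{m+1}$, put $k=n-m$ and
\be
\lambda_c=\sqrt{x_c},\qquad \theta_c=\lambda_c\tau_c\qquad(c\le m).
\ee
These variables identify the sector with $(\mfc_m\times\bR^m)\times\bB_k$, where $\bB_k\subset\bC^k$ is the ball $|\zeta|^2<r-(k-1)g$, as in (\ref{sectors}). The first sum in (\ref{omegahat}) becomes $\sum_c\dd\theta_c\wedge\dd\lambda_c$. The sector $k=0$ is $(\cP^R,\omega^R)$, and it is all of $\hP$ exactly when $\nu\kappa\ge0$.

Off the walls we can also define $\tau_c$ for $c>m$, modulo $\pi/a_c$, by
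\be
\zeta_c=\sqrt{\Gamma_c}\,e^{-\ri(\vartheta_{m+1}+\dots+\vartheta_c)},\qquad \vartheta_c=2a_c\tau_c .
\label{polar}
\ee
This is compatible with (\ref{glue}). The part of $\hP$ over $\cX^\circ$ is thus $\cX^\circ\times\bR^n$, with $\tau_c$ taken modulo $\pi/a_c$ whenever $x_c<0$. This part is connected and dense, so $\hP$ is connected. On its subset where all $x_c\ne0$, we define
\be
\hat H=\sum_c\frac{\sqrt{W_c}}{x_c}\cosh(2\sqrt{x_c}\,\tau_c)+\frac{\nu\kappa}{g^2}\Bigg[\prod_c\Big(1+\frac{g^2}{x_c}\Big)-1\Bigg].
\label{Hhat}
\ee
Since $D(\lambda^2,\lambda'^2)=\prod_\pm\big((\lambda\pm\lambda')^2+g^2\big)$, formula (\ref{W}) shows that $\hat H=H^R$ on $\cP^R$.

\subsection{The duality map}

At a point of $\cP^S$ with $x\in\cX^\circ$, define $\tau_c$ by
\be
\chi_c=\sqrt{W_c}\,\cosh(2\sqrt{x_c}\,\tau_c),\qquad
\eta_c=\sqrt{W_c}\,\frac{\sinh(2\sqrt{x_c}\,\tau_c)}{2\sqrt{x_c}} .
\label{tau}
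\ee
The hyperbolic expressions here are entire functions of $x_c$ and $\tau_c$. If $x_c\ge0$, then $\chi_c\ge0$, and (\ref{conic}) shows that there is a unique real solution. If $x_c<0$, the solution is unique modulo $\pi/a_c$, and with $F_c^\pm=F_c(\pm a_c)$ the equations read
\be
F_c^+\overline{F_c^-}=\chi_c+2\ri a_c\eta_c=\sqrt{W_c}\,e^{\ri\vartheta_c}.
\label{phase}
\ee
We obtain a map $\Psi\colon(q,p)\mapsto(x,\tau)$ from a dense open subset of $\cP^S$ to $\hP$.

\begin{LEMMA}
\label{L6}
The map $\Psi$ extends to a proper analytic map $\Psi\colon\cP^S\to\hP$.
\end{LEMMA}

\begin{proof}
Fix a point of $\cP^S$, and let $m$ be such that $x_m\ge0>x_{m+1}$ there. We work in a small neighbourhood of the point, with analytic eigenvectors, and show that the coordinates of the chart $U_m$ are analytic. For $c\le m$ we have $W_c>0$ and $\chi_c>0$. So $\tau_c$ is analytic by the implicit function theorem, applied to the second equation in (\ref{tau}).

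For $c>m$, the congruence (\ref{cong}) gives $|F_c^\pm|^2=z_c(\pm a_c)$. The only factor of $z_c(a_c)$ that can vanish is
\[
(a_c+g)^2+x_{c+1}=-\Gamma_c(a_c+a_{c+1}+g)\quad(c<n),\qquad a_n+\kappa=-\Gamma_n\quad(c=n).
\]
In $z_c(-a_c)$ we have $P(-a_c)\ne0$, because $a_c\le r<\nu$. The only factor that can vanish is
\[
(a_c-g)^2+x_{c-1}=\Gamma_{c-1}(a_{c-1}+a_c-g),
\]
and this requires $c>m+1$. Writing $\asymp$ for equality up to a positive analytic factor, we therefore have
\be
|F_c^+|^2\asymp\Gamma_c,\qquad |F_{m+1}^-|^2\asymp1,\qquad |F_{c+1}^-|^2\asymp\Gamma_c\quad(m<c<n).
\label{orders}
\ee

For $m<d<n$, apply (\ref{cauchy}) to the analytic function $\cA_{d+1,d}$. Three of its four terms have non-vanishing denominators, even on the walls. The remaining term is $g\Theta_d/(4a_da_{d+1})$, where
\[
\Theta_d=\overline{F_d^+}F_{d+1}^-/\Gamma_d .
\]
Hence $\Theta_d$ extends analytically across the walls. By (\ref{orders}) and continuity it has no zeros. Now (\ref{polar}) and (\ref{phase}) give
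\[
\zeta_c=\frac{F_{m+1}^-}{|F_{m+1}^-|}\Bigg(\prod_{d=m+1}^{c-1}\frac{\Theta_d}{|\Theta_d|}\Bigg)\Bigg(\frac{\Gamma_c}{|F_c^+|^2}\Bigg)^{\half}\,\overline{F_c^+},
\]
and every factor is analytic. These local extensions agree on a dense set, so they define one analytic map.

For properness it suffices to consider a compact subset of a single chart $U_m$. On its preimage, $x$ stays in a compact subset of $\cX$, and so $H^S$ is bounded. The functions $\chi_c$ and $\eta_c$ are bounded as well, by (\ref{tau}) for $c\le m$ and by (\ref{conic}) for $c>m$. By (\ref{gram}),
\be
|v_c|^2=\frac{\chi_c-\alpha_c}{2x_c}=\frac{2(\eta_c^2+\beta_c^2)}{\chi_c+\alpha_c}
\label{vc}
\ee
wherever the denominators are non-zero. At $x_c=0$, the second denominator equals $2\alpha_c>0$ by (\ref{alpha0}). So $v^*v=\sum_c\sinh^2q_c$ is bounded on the preimage, which is then compact by Lemma \ref{L1}.
\end{proof}

\begin{THEOREM}
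\label{T7}
Let $\gamma>0$ and $4\gamma_1+\gamma_2>0$. Then $\Psi\colon(\cP^S,\omega^S)\to(\hP,\hat\omega)$ is an analytic symplectomorphism. The function $\hat H$, which equals $H^R$ on $\cP^R$, extends analytically to $\hP$, and
\be
H^S\circ\Psi^{-1}=\half\sum_cx_c,\qquad \hat H\circ\Psi=\sum_c\cosh2q_c .
\label{duality}
\ee
In particular, the ordered spectrum of $L$ ranges over exactly the set $\cX$.
\end{THEOREM}

\begin{proof}
We first work on the non-empty open set $\cP_+=\{x_n>0\}=\Psi^{-1}(\cP^R)$, where the $\tau_c$ are single-valued. Since $\chi_c=\alpha_c+2x_c|v_c|^2$, Lemma \ref{L5} gives $\{\chi_c,x_d\}=8x_c\eta_c\delta_{cd}$. On the other hand, (\ref{tau}) gives $\{\chi_c,x_d\}=4x_c\eta_c\{\tau_c,x_d\}$. As $\eta_c\ne0$ on a dense set,
\be
\{x_c,x_d\}=0,\qquad \{\tau_c,x_d\}=2\delta_{cd}.
\label{brackets}
\ee
The Poisson matrix of the functions $x,\tau$ is thus invertible, and $\Psi$ is a local diffeomorphism on $\cP_+$.

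It is also injective there. Indeed, $(x,\tau)$ determines each pair $(v_c,w_c)$ up to a phase. All $D(x_c,x_d)$ are positive, so (\ref{A}) and (\ref{LS}) determine the pair $(S,N+N^*)$ up to simultaneous unitary conjugation. The eigenvalues of $S$ give $q$. The diagonal entries of $N+N^*$ in an eigenbasis of $S$ are $p_c\sinh2q_c$, and they give $p$. Being a proper injective local diffeomorphism with connected target, $\Psi\colon\cP_+\to\cP^R$ is a diffeomorphism.

By (\ref{brackets}) and the Jacobi identity, $\{\tau_c,\tau_d\}$ is independent of $\tau$, so it is a function of $x$ alone. The anti-symplectic involution $(q,p)\mapsto(q,-p)$ sends $(Y,L,v,w)$ to $(-\bar Y,\bar L,\bar v,-\bar w)$. It fixes $x_c$ and $\chi_c$, and it reverses the signs of $\eta_c$ and $\tau_c$. Hence it both fixes $\{\tau_c,\tau_d\}$ and reverses its sign, so this bracket vanishes. We have shown that $\Psi^*\hat\omega=\omega^S$ on $\cP_+$.

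Both forms are analytic and $\cP^S$ is connected, so $\Psi^*\hat\omega=\omega^S$ everywhere. Therefore $\Psi$ is a local diffeomorphism on all of $\cP^S$. It is proper and $\hP$ is connected, so it is a covering of $\hP$. This covering has one sheet over $\cP^R$, hence it is a diffeomorphism.

The first formula in (\ref{duality}) follows from (\ref{traces}). For the second, put $u=0$ in (\ref{key}) and add $v^*v$ to both sides:
\[
\sum_c\frac{\chi_c}{x_c}=n+2v^*v-\frac{\nu\kappa}{g^2}\Bigg[\prod_c\Big(1+\frac{g^2}{x_c}\Big)-1\Bigg].
\]
By (\ref{tau}) and (\ref{traces}), this is the claim on the dense set where $\hat H$ was defined. It also provides the analytic extension.
\end{proof}

Thus the dual positions $x_c$ are action variables of the Sutherland model. The Sutherland coordinates $(q,p)$ are global action-angle variables of the completed RSvD model $(\hP,\hat\omega,\hat H)$.

\subsection{Solution algorithms}

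On the part of $U_m$ where $x_m\ge0$, the Sutherland flow keeps $x$ fixed and acts by
\be
\tau_c(t)=\tau_c+t\quad(c\le m),\qquad
\zeta_c(t)=e^{-2\ri t(a_{m+1}+\dots+a_c)}\zeta_c\quad(c>m).
\label{flow}
\ee
The numbers $\sinh^2q_c(t)$ are the eigenvalues of $\cA$. Through (\ref{A}), (\ref{gram}) and (\ref{tau}), this matrix is an explicit function of the dual variables, up to conjugation by a diagonal unitary matrix. The formula applies off the walls and for $a_c\ne g/2$, and the eigenvalues extend continuously to the remaining points.

The flow of $\hat H$ fixes $q$ and sends $p_c$ to $p_c-2t\sinh2q_c$. So $\cA$ is isospectral along it, and the dual positions $x_c(t)$ are the eigenvalues of (\ref{line}).

\begin{COROLLARY}
\label{C8}
The flow of $\hat H$ on $\hP$ is complete. The orbit through $\Psi(q,p)$ lies in $\cP^R$ for all large $|t|$, and
\[
\lambda_c(t)=|2t\sinh2q_c-p_c|+O(|t|^{-1}).
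\]
The flow of $H^R$ on $\cP^R$ is complete if and only if $\nu\kappa\ge0$.
\end{COROLLARY}

\begin{proof}
The leading coefficient $16ST$ in (\ref{line}) has simple spectrum. Perturbation theory gives $x_c(t)=4t^2\sinh^22q_c-4tp_c\sinh2q_c+O(1)$, which implies the asymptotics. If $\nu\kappa\ge0$, then $\hP=\cP^R$. If $\nu\kappa<0$, there are points outside $\cP^R$, and their orbits meet $\cP^R$.
\end{proof}

In particular, $\hP$ is a minimal completion: each of its points is reached by continuing an orbit of $H^R$.

\section{Bound states and scattering}
\label{S5}

If $x_c\ge0$, then (\ref{tau}), (\ref{vc}) and (\ref{flow}) show that, as $t\to\pm\infty$,
\be
|v_c|^2\sim\frac{\sqrt{W_c}}{4x_c}\,e^{\pm2\lambda_c(t+\tau_c)}\quad(x_c>0),\qquad
|v_c|^2\sim\alpha_ct^2\quad(x_c=0),\qquad
\frac{w_c}{v_c}\to\pm\lambda_c,
\label{vasym}
\ee
where $\lambda_c=\sqrt{x_c}$. If $x_c<0$, then $v_c$ and $w_c$ stay bounded.

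\begin{COROLLARY}
\label{C9}
A Sutherland orbit is bounded if and only if $x_1<0$. Bounded orbits exist if and only if $r>(n-1)g$, that is,
\[
\gamma_1<0\qquad\text{and}\qquad\sqrt{\gamma_2}-\sqrt{4\gamma_1+\gamma_2}>2(n-1)\sqrt{2\gamma}.
\]
Their union is then symplectomorphic to the ball $\bB_n$, whose centre is the only equilibrium of the model. For all couplings in (\ref{range}),
\[
\inf H^S=-\half\sum_{j=0}^{n-1}\max(r-jg,0)^2 .
\]
\end{COROLLARY}

\begin{proof}
The first claim follows from (\ref{vasym}) and $\sum_c|v_c|^2=\sum_c\sinh^2q_c$. The set $\{x_1<0\}$ is $U_0=\bB_n$, and by (\ref{flow}) the only fixed point of the flow is its centre. For $\gamma_1<0$ we have $\sqrt2\,r=\sqrt{\gamma_2}-\sqrt{4\gamma_1+\gamma_2}$. Finally, $x_{n-j}\ge-\max(r-jg,0)^2$ on $\cX$, and these bounds can be approached simultaneously.
\end{proof}

We can now describe every orbit. By Theorem \ref{T7} for $k$ particles with the same couplings, the ball $\bB_k$ parametrizes the bounded motions of the $k$-particle model. We label those particles by $c=m+1,\dots,n$, where $m=n-k$.

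\begin{THEOREM}
\label{T10}
Consider a Sutherland orbit with $x_m\ge0>x_{m+1}$ and with initial coordinates $(x_c,\tau_c)_{c\le m}$, $\zeta$ in $U_m$. As $t\to\pm\infty$, the following hold.
\begin{enumerate}
\item[(i)] If $x_c>0$, then $p_c(t)\to\pm\lambda_c$ and
\[
q_c(t)=\pm\lambda_c(t+\tau_c)+\half\ln\frac{\sqrt{W_c}}{x_c}-\half\sum_{d<c}\ln\Big(1+\frac{g^2}{(\lambda_d-\lambda_c)^2}\Big)+o(1).
\]
\item[(ii)] If $x_m=0$, then $p_m(t)\to0$ and
\[
q_m(t)=\ln|2t|+\half\ln\Bigg(|\nu\kappa|\prod_{d>m}\Big(1-\frac{g^2}{a_d^2}\Big)\Bigg)+o(1).
\]
\item[(iii)] The positions and momenta of the last $k=n-m$ particles differ by $o(1)$ from those of the bounded $k$-particle orbit with initial point $\zeta^\pm\in\bB_k$, where
\[
\zeta_c^\pm=e^{\mp\ri(\delta_{m+1}+\dots+\delta_c)}\zeta_c,\qquad
\delta_d=\sum_{j\le m}\arg\Big(1+\frac{g^2}{(\lambda_j+\ri a_d)^2}\Big).
\]
\end{enumerate}
\end{THEOREM}

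\begin{proof}
We adapt the method of leading minors from \cite{R1}. Fix $(x_c,\tau_c)_{c\le m}$, and let $\zeta$ vary in a small compact neighbourhood of its given value. We may restrict to the dense set of $\zeta$ that are off the walls and have all $a_c\ne g/2$. The estimates below are uniform on this set, so the resulting estimates for $q(t)$ extend to all $\zeta$ by continuity.

Put $u_j=\mp\ri\lambda_j$ for $j\le m$, so that $w_j/v_j\to\ri u_j$. Write
\[
\cA(t)=V\cG V^*,\qquad V=\diag(v_1,\dots,v_m,1,\dots,1).
\]
For $j\le m$, all $D(x_j,x_d)$ are bounded away from zero. Hence $\cG=\cG_0+o(1)$. Here $\cG_0$ is obtained from (\ref{A}) by replacing $(v_j,w_j)$ with $(1,\ri u_j)$ and dropping the last term, for each $j\le m$. By (\ref{kernel}), $\cG_0$ is built from the kernel $C(u,u')=g/(g+u+\bar u')$. This kernel satisfies
\[
C(u,u')-\frac{C(u,u_j)\,C(u_j,u')}{C(u_j,u_j)}=b_j(u)\,C(u,u')\,\overline{b_j(u')},\qquad
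b_j(u)=\frac{u-u_j}{u+\bar u_j+g}.
\]
Gaussian elimination of the first $m$ indices therefore gives
\[
\cG_0=EBE^*,\qquad B=\diag(B_1,\dots,B_m)\oplus\cA',\qquad
B_c=\prod_{d<c}\Big(1+\frac{g^2}{(\lambda_d-\lambda_c)^2}\Big)^{-1}.
\]
The matrix $E$ is lower unitriangular and bounded, and it differs from the identity only in its first $m$ columns. The block $\cA'$ is given by (\ref{cauchy}) for $c,d>m$, with $F_c(u)$ replaced by $F_c(u)\prod_{j\le m}b_j(u)$.

For $u^2=a_c^2$ we have
\[
|b_j(u)|^2=\frac{x_j-x_c}{(u+g)^2+x_j},
\]
which cancels the $j$-th factor of the product in (\ref{z}). So the modified data satisfy the constraints (\ref{cong}) of the $k$-particle model. Also,
\[
b_j(a_c)\,\overline{b_j(-a_c)}=\Big(1+\frac{g^2}{(\lambda_j\mp\ri a_c)^2}\Big)^{-1},
\]
so by (\ref{phase}) their angles are $\vartheta_c(t)\pm\delta_c$. Thus $\cA'$ is the dual Lax matrix of the $k$-particle orbit in (iii). These orbits stay in a compact set, so $B$ is positive definite, and $B$ and $B^{-1}$ are uniformly bounded.

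By (\ref{vasym}), $|v_{j+1}/v_j|\to0$ for $j<m$, and $|v_m|\to\infty$. Hence $VEV^{-1}=1+o(1)$, and
\[
\cA(t)=(1+o(1))\,V\big(B+o(1)\big)V^*\,(1+o(1))^* .
\]
By the min-max principle, the ratios of corresponding eigenvalues of $\cA(t)$ and $VBV^*$ tend to $1$. The eigenvalues of $VBV^*$ are the numbers $|v_c|^2B_c$, for $c\le m$, and those of $\cA'$. Together with (\ref{vasym}) and (\ref{alpha0}), this proves all the claims on positions.

By conservation of energy, the accelerations are bounded along each orbit. A function that tends to zero and has bounded second derivative has first derivative tending to zero. This gives the claims on momenta.
\end{proof}

\section{Discussion}
\label{S6}

For $\gamma_1,\gamma_2\ge0$, Theorem \ref{T7} recovers the duality of \cite{P12}, and Theorem \ref{T10}(i) recovers the Sutherland phase shifts of \cite{P13}. The same formulae now hold for $\gamma_2<0$, with $\kappa=\bar\nu$. For $\gamma_1<0$, our results answer the questions raised in \cite{P12}. The eigenvalues $\pm\sqrt{x_c}$ of the Lax matrix used there can be imaginary, and their exact range is given by (\ref{X}). Each pair of non-zero imaginary eigenvalues corresponds to one trapped particle. The well can hold $k\ge1$ particles precisely when $k\le n$ and $2|\mu|(k-1)<|\kappa|$.

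The scattering remains factorized in the presence of a trapped cluster. No particle is captured or released, and the action variables $|\zeta_c|^2$ of the cluster are conserved. By (\ref{W}) and Theorem \ref{T10}, one complex number,
\[
\ln\Big(1+\frac{4\mu^2}{(\lambda_j+\ri a_d)^2}\Big),
\]
governs the interaction of the $j$-th free particle with the $d$-th bound mode. Its real part contributes to the position shift of the particle, and its imaginary part shifts the angle of the mode. The sectors (\ref{sectors}) can be viewed as a classical counterpart of the discrete and mixed spectra of the $BC$-type hypergeometric Fourier transform studied by Honda, Oda and Shimeno \cite{HOS}.

We have not treated the boundary case $4\gamma_1+\gamma_2=0$, that is, $\kappa=-\nu$. There the flow on $\cP^S$ is incomplete and the last particle can cross the origin, so the Sutherland phase space itself has to be replaced by one built on the Weyl chamber of type $D_n$. It would also be interesting to find a deformation of Lemma \ref{L2} that applies to the real forms of the five-parameter van Diejen system, whose complex duality is known from \cite{CR}.

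\end{document}
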